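\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\g{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fm{\mathfrak{m}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\CP{\mathbb{CP}}
\newcommand\J{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\git{/\!\!/}
\newcommand\sst{\mathrm{ss}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Singular quotients in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generalized K\"ahler quotient of a compact manifold, at an
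arbitrary level of the moment map, is a stratified space and a normal complex
space in two ways, and that each of these complex spaces is a quotient in the
sense of geometric invariant theory. It follows that either complex structure
of the original manifold admits a K\"ahler metric exactly when one nonempty
quotient does. For instance, both are projective if there is a Hamiltonian
circle action with isolated fixed points.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gualtieri \cite{Gu14}, a generalized K\"ahler structure
$(\J_1,\J_2)$ amounts to a Riemannian metric $g$ and two orthogonal complex
structures $I_+$ and $I_-$, together with a torsion condition. Lin and Tolman
\cite{LT06,LT05} introduced moment maps $\mu$ for actions of a compact group
$G$ on such a manifold $M$. They proved that the quotient
$M_a=\mu^{-1}(\cO_a)/G$ at a coadjoint orbit $\cO_a$ is again generalized
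K\"ahler, provided that $G$ acts freely on $\mu^{-1}(\cO_a)$. Related
constructions were found in \cite{BCG07} and \cite{SX08}.

For genuine K\"ahler manifolds much more is true. After the work of Kempf and
Ness \cite{KN79}, Heinzner and Loose \cite{HL94}, and Sjamaar \cite{Sj95}, one
knows that the quotient at every level is a normal complex space, and that it
can be computed from the complexified action. It is natural to ask whether the
theorem of Lin and Tolman can be brought to the same generality.

Several partial answers are available. Goldberg \cite{Go10} divided a singular
quotient into generalized K\"ahler manifolds, and left open whether these
pieces form a stratified space. Y.~Wang \cite{Wa18} proved a Kempf--Ness
theorem at regular values for what he calls strong Hamiltonian actions. He
complexifies the action by means of $\J_2$, whereas we use $I_+$ and $I_-$. Hu
and X.~Wang \cite{HW25} treated Hermitian manifolds on which the gradient of
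$\mu^\xi$ is exactly $I\xi_M$. For taming symplectic forms, Tolman and Watts
\cite{TW17} proved slice and birational equivalence theorems for circle
actions. A local Kempf--Ness theory for linear actions with a taming form is
developed by Apostolov, Pym and Streets \cite[\S5]{APS26}, who also refer to
work of Delloque.

Here we remove the freeness assumption, for all compact connected groups and
with arbitrary twisting. Our main result is Theorem~\ref{main}. It says that if
$M$ is compact, then at every level $I_+$ and $I_-$ turn $M_a$ into normal
complex spaces $M_a^+$ and $M_a^-$ with rational singularities, and the orbit
types stratify $M_a$ by generalized K\"ahler manifolds. This settles Goldberg's
question for compact generalized K\"ahler manifolds. Moreover, $M_a^\pm$ is the
analytic Hilbert quotient of a set of semistable points, which is described by
a Hilbert--Mumford criterion. The complex structures and the stratification
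also exist for noncompact $M$, as long as $d\mu^\xi$ vanishes on the zeros of
$\xi_M$. We show by example that this hypothesis cannot be omitted.

The difficulty is that the gradient of $\mu^\xi$ is in general neither
$I_+\xi_M$ nor $I_-\xi_M$, and there need not be any Kempf--Ness function. What
survives is that $\mu^\xi$ increases along $I_\pm\xi_M$. We therefore treat
$\mu$ as a monotone operator, in the spirit of Minty \cite{Mi62}, rather than
as the gradient of a convex function. We borrow the use of orbit convex
neighborhoods from \cite{HL94,Sj95}, and the distance decreasing flow and the
moment-weight inequality from the K\"ahler theory as presented in \cite{GRS21}.

As a consequence we find that, for compact connected $M$, reduction neither
creates nor destroys K\"ahler metrics (Theorem~\ref{kahler}). If a single
nonempty quotient $M_a^+$ is bimeromorphic to a K\"ahler manifold, then
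$(M,I_+)$ is K\"ahler. If $(M,I_+)$ is K\"ahler, then all the $M_a^+$ are
biholomorphic to genuine K\"ahler quotients. The same holds for $I_-$, and
there is a parallel statement for projectivity. The argument also proves the
Streets--Tian conjecture in the presence of a holomorphic Hamiltonian torus
action of complexity at most two.

The material is arranged in four further sections.

Section 2 introduces monotone maps and relates them to generalized moment maps.

Section 3 constructs the quotient of a complex manifold by a monotone map, and
proves the Kempf--Ness theorem and the Hilbert--Mumford criterion for it.

Section 4 deduces the main theorem.

Section 5 compares K\"ahler metrics on a manifold and on its quotients.

\section{Monotone maps}

Throughout, $G$ is a compact connected Lie group with Lie algebra $\g$ and
complexification $G_\C=G\exp(i\g)$. We identify $\g^*$ with $\g$ by an
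invariant inner product. If $G$ acts on $M$, then $\xi_M$ is the vector field
generated by $\xi\in\g$. For $\mu\colon M\to\g^*$ we write
$\mu^\xi=\langle\mu,\xi\rangle$.

\begin{definition}
Let $G$ act on a complex manifold $(M,I)$ by biholomorphisms. A smooth
equivariant map $\mu\colon M\to\g^*$ is {\bf monotone} if for every $\xi\in\g$
\begin{itemize}
\item $d\mu^\xi(I\xi_M)>0$ at the points where $\xi_M\neq0$, and
\item $d\mu^\xi=0$ at the points where $\xi_M=0$.
\end{itemize}
\end{definition}

The second condition makes $\mu$ an abstract moment map in the sense of
\cite{GGK02}. By the first, $\mu^\xi$ is strictly increasing on every
nonconstant integral curve of $I\xi_M$. Suppose that the action extends to a
holomorphic action of $G_\C$, as it does when $M$ is compact. Then these curves
are $t\mapsto\exp(it\xi)x$. Hence, for $k\in G$,
\begin{equation}\label{unique}
\mu(x)=\mu(k\exp(i\xi)x)=0\quad\Longrightarrow\quad \xi_M(x)=0 .
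\end{equation}
In particular, a $G_\C$-orbit contains at most one $G$-orbit of zeros of $\mu$.

\begin{example}\label{ex1}\
\begin{itemize}
\item[a)] Let $F$ be an invariant symplectic form which {\bf tames} $I$, that
is, $F(v,Iv)>0$ for $v\ne0$. Then every equivariant $\mu$ with
$d\mu^\xi=\iota_{\xi_M}F$ is monotone.
\item[b)] In particular, if $E$ is a unitary representation, then
$$\mu_E^\xi(y)=\tfrac12\langle i\xi y,y\rangle\qquad\text{and}\qquad
\nu^\xi([y])=\langle i\xi y,y\rangle/|y|^2$$
are monotone on $E$ and on $\PP(E)$, respectively.
\item[c)] Convex combinations of monotone maps are monotone, and so are their
pullbacks by equivariant holomorphic immersions. If $\mu_1$ and $\mu_2$ are
monotone on $M_1$ and $M_2$, then $\mu_1+s\mu_2$ is monotone on
$M_1\times M_2$ for $s>0$.
\end{itemize}
\end{example}

Now let $H$ be a closed three-form and $(\J_1,\J_2)$ an $H$-twisted generalized
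K\"ahler structure on $M$, and assume that $G$ preserves all three.

\begin{definition}[\cite{LT06,LT05}]
An equivariant map $\mu\colon M\to\g^*$ is a {\bf generalized moment map} if
there is an equivariant $\alpha\in\Omega^1(M,\g^*)$ such that
$$\J_1(\xi_M+\alpha^\xi)=d\mu^\xi\qquad\text{and}\qquad
\iota_{\xi_M}H=d\alpha^\xi\qquad\text{for all }\xi\in\g .$$
The action is then called {\bf Hamiltonian}.
\end{definition}

The complex valued moment map $f+ih$ of \cite{LT06} is the case $H=0$, $\mu=f$,
$\alpha=dh$. We say that $\mu$ is {\bf weakly nondegenerate} if each $d\mu^\xi$
vanishes on the zeros of $\xi_M$; compare \cite{Ni09}.

Let $C_\pm$ be the $\pm1$ eigenbundles of $-\J_1\J_2$. After a transformation
by an invariant two-form $B$, which changes $H$ and $\alpha$ but not $\mu$, we
may and will assume that $C_\pm=\{v\pm gv\mid v\in TM\}$ for an invariant
Riemannian metric $g$. Define $I_\pm$ by
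$$\J_1(v\pm gv)=\pm(I_\pm v\pm gI_\pm v),$$
and let $\omega_\pm=g(I_\pm\cdot,\cdot)$. With these signs, a genuine K\"ahler
structure $(\omega,I)$ with $\J_1$ induced by $\omega$ has $I_+=I_-=I$. By
\cite{Gu14}, the integrability of $\J_1$ and $\J_2$ is equivalent to that of
$I_+$ and $I_-$ together with
\begin{equation}\label{torsion}
d^c_+\omega_+=-d^c_-\omega_-=H,
\end{equation}
for a suitable sign convention for $d^c$. In particular $\omega_\pm$ is
{\bf pluriclosed}, that is, $dd^c_\pm\omega_\pm=0$.

The next two lemmas are essentially due to Nitta \cite{Ni09}; see also
\cite{BL10,Wa18}. We include their short proofs.

\begin{lemma}\label{identity}
The equation $\J_1(\xi_M+\alpha^\xi)=d\mu^\xi$ is equivalent to
\begin{equation}\label{grad}
\nabla\mu^\xi=I_+(\xi_M+g^{-1}\alpha^\xi)=I_-(\xi_M-g^{-1}\alpha^\xi),
\end{equation}
and implies that $d\mu^\xi(I_\pm\xi_M)=g(\xi_M,\xi_M)$. Hence a weakly
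nondegenerate generalized moment map is monotone for both $I_+$ and $I_-$.
\end{lemma}

\begin{proof}
Let $u_\pm=\xi_M\pm g^{-1}\alpha^\xi$. The components of $\xi_M+\alpha^\xi$ in
$C_\pm$ are $\frac12(u_\pm\pm gu_\pm)$, and those of $d\mu^\xi$ are
$\pm\frac12(\nabla\mu^\xi\pm g\nabla\mu^\xi)$. This gives \eqref{grad}. Since
$\J_1$ is orthogonal and $d\mu^\xi$ is isotropic, $\alpha^\xi(\xi_M)=0$.
Therefore $d\mu^\xi(I_\pm\xi_M)=g(u_\pm,\xi_M)=g(\xi_M,\xi_M)$.
\end{proof}

\begin{lemma}\label{automatic}
A generalized moment map is weakly nondegenerate if $M$ is compact, or if
$\J_1$ has type $0$, or if the action is locally free.
\end{lemma}

\begin{proof}
Let $Z$ be a component of the zero set of $\xi_M$. It is a complex submanifold
for $I_+$. Along $Z$ we have $d\mu^\xi\circ I_+=\alpha^\xi$ by \eqref{grad},
and $d\alpha^\xi=0$. So $\mu^\xi|_Z$ is pluriharmonic, and hence constant if
$M$ is compact. Since $d\mu^\xi$ is invariant under the torus generated by
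$\xi$, it also vanishes on the normal bundle of $Z$. If $\J_1$ has type $0$,
then $\J_1T^*M\cap T^*M=0$, and $d\mu^\xi$ lies in this intersection along $Z$.
In the last case there is nothing to prove.
\end{proof}

\begin{example}\label{ex2}\
\begin{itemize}
\item[a)] Let $T^2$ act by translation on $\R^2\times T^2$, with coordinates
$(x,\theta)$. Fix $c\neq0$ and put
$$g=(1+c^2)^{-1}|dx|^2+|d\theta|^2,\qquad \mu=x,\qquad
\alpha=(c\,d\theta_2,-c\,d\theta_1).$$
Then \eqref{grad} defines constant orthogonal complex structures $I_\pm$, and
so a generalized K\"ahler structure with moment map $\mu$. The bilinear form
$d\mu^\xi(I_\pm\eta_M)=g(\xi_M,\eta_M)\pm\alpha^\xi(\eta_M)$ is not symmetric.
Thus $\eta\mapsto\mu(\exp(i\eta)p)$ is not a gradient, and no Kempf--Ness
function exists.
\item[b)] Order the generalized K\"ahler pair of the flat metric on $\C^*$ so
that $\J_1$ comes from the complex structure, and let $T^2$ act trivially. The
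real part of any holomorphic map to $\C^2$ is then a generalized moment map.
The map $(z-z^{-1},-i(z+z^{-1}))$ gives
$$\mu(re^{i\theta})=(r-r^{-1})(\cos\theta,\sin\theta).$$
This is proper, but $\mu^{-1}(0)/T^2$ is a circle. So without weak
nondegeneracy the quotient need not be a complex space.
\end{itemize}
\end{example}

\section{Complex quotients}

In this section $\mu$ is a monotone map on a complex manifold $(M,I)$, and
$M_0=\mu^{-1}(0)/G$. We call a function on an open subset of $M_0$
{\bf holomorphic} if, near each orbit, its pullback is the restriction of an
invariant holomorphic function on a neighborhood of that orbit in $M$. The
{\bf strata} of $M_0$ are the connected components of the sets of orbits whose
stabilizers lie in a given conjugacy class.

An invariant holomorphic surjection $\Pi\colon X\to Q$ from a complex
$G_\C$-space is an {\bf analytic Hilbert quotient} if $Q$ is covered by Stein
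open sets with Stein preimages and $\cO_Q=(\Pi_*\cO_X)^{G_\C}$. Invariant
holomorphic maps factor through such a quotient, so it is unique \cite{HMP98}.

We will use the following classical facts, which hold for disconnected groups
as well. Let $Y$ be a smooth closed invariant subvariety of a unitary
representation $E$, and let $\pi\colon Y\to Y\git G_\C$ be the affine quotient.
\begin{itemize}
\item[(A)] The map $\pi$ is an analytic Hilbert quotient \cite{Sn82}, and
$Y\git G_\C$ is normal with rational singularities \cite{Bo87}.
\item[(B)] Each fiber of $\pi$ contains a unique closed orbit. For every $y$ in
the fiber there is $\xi\in\g$ such that $\exp(it\xi)y$ converges to a point of
this orbit as $t\to\infty$ \cite{Bi71}.
\item[(C)] The zeros of $\mu_E$ in a fiber are its points of least norm. They
form one $G$-orbit, which lies in the closed orbit, and their stabilizers in
$G_\C$ are the complexifications of their stabilizers in $G$. The map
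$(Y\cap\mu_E^{-1}(0))/G\to Y\git G_\C$ is a homeomorphism \cite{KN79,Sc89}.
\item[(D)] The orbit types make $(Y\cap\mu_E^{-1}(0))/G$ a stratified space
\cite{SL91}, whose strata are complex submanifolds of $Y\git G_\C$
\cite{Sj95}.
\end{itemize}

Let $V$ be a unitary representation of a closed subgroup $S\subset G$, let
$\fm=\fs^\perp$, and put
$$Y=G_\C\times_{S_\C}V,\qquad o=[1,0].$$
Then $Y\git G_\C=V\git S_\C$. We need three remarks about this model.

First, by Mostow's decomposition, the map
$[k,\eta,v]\mapsto[k\exp(i\eta),v]$ identifies the vector bundle
$G\times_S(\fm\oplus V)$ with $Y$. We call a $G$-invariant open neighborhood of
$o$ {\bf star-shaped} if it is so in each fiber of this bundle.

Second, choose a real orthogonal representation of $G$ containing a vector $e$
with stabilizer $S$, and let $E_1$ be its complexification. Then
$\mu_{E_1}(e)=0$, so by (C) the orbit $G_\C e\cong G_\C/S_\C$ is closed. Choose
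a unitary representation $E_2$ of $G$ containing $V$ as an $S$-submodule. Then
$[\gamma,v]\mapsto(\gamma e,\gamma v)$ is a closed embedding of $Y$ in
$E=E_1\oplus E_2$. The function $\rho(y)=|y|^2-|e|^2$ on $Y$ is proper and
nonnegative, and vanishes exactly on $G\cdot o$. Moreover,
\begin{equation}\label{convex}
|\exp(it\xi)y|^2=\sum_\lambda e^{2\lambda t}|y_\lambda|^2,
\end{equation}
where the $y_\lambda$ are the components of $y$ in the eigenspaces of $i\xi$.
This is convex in $t$, and it is nonincreasing if it is bounded as
$t\to\infty$.

Third, let $B\subset V$ be a ball about $0$. If $v$ and $k\exp(i\xi)v$ lie in
$B$, with $k\in S$ and $\xi\in\fs$, then so does $\exp(it\xi)v$ for
$0\le t\le1$, by the same convexity. Since equivariant holomorphic maps
preserve the integral curves of the fields generated by $i\fs$, every
$S$-equivariant holomorphic map from $B$ to a complex $S_\C$-manifold extends
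$S_\C$-equivariantly to $S_\C B$. By (B) and (C) for $V$, the star-shaped set
$$Y_B=G_\C\times_{S_\C}(S_\C B)$$
is the preimage under $\pi$ of an open neighborhood of $\pi(o)$.

\begin{lemma}\label{model}
Let $x\in\mu^{-1}(0)$ have stabilizer $S$, and let
$V=T_xM/(\g\cdot x+I\g\cdot x)$. There are a star-shaped set $\Omega\subset Y$
and a $G$-equivariant local biholomorphism $\varphi\colon\Omega\to M$ which
takes $o$ to $x$ and is injective near $G\cdot o$. If $G_\C$ acts on $M$, then
we can take $\Omega=Y_B$ and $\varphi$ to be $G_\C$-equivariant.
\end{lemma}

\begin{proof}
Suppose that $\xi_M+I\eta_M$ vanishes at $x$, where $\xi,\eta\in\fm$. Since
$\mu$ vanishes on $G\cdot x$, we have $d\mu^\eta(I\eta_M)=-d\mu^\eta(\xi_M)=0$
at $x$. Hence $\eta=0$, and so $\xi=0$. Thus $T_xM\cong\fm_\C\oplus V$ as
complex $S$-modules. Linearizing the action of $S$ at $x$, we get an
$S$-equivariant holomorphic map $j\colon B\to M$ with $j(0)=x$, whose
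derivative at $0$ is the inclusion of $V$.

For small $\eta$ and $v$, let $\varphi([k\exp(i\eta),v])=k\exp(i\eta)j(v)$,
where $\exp(i\eta)$ acts by the time one flow of $I\eta_M$. This map is well
defined and equivariant. Near $o$ it is induced by
$(\gamma,v)\mapsto\gamma j(v)$, for the local holomorphic action of $G_\C$, and
so it is holomorphic near $G\cdot o$. It is injective on $G\cdot o$ and its
derivative there is invertible, so it is an open embedding near $G\cdot o$. If
$G_\C$ acts, extend $j$ to $S_\C B$ and put $\varphi([\gamma,v])=\gamma j(v)$.
For small $B$ this is a local biholomorphism along $B$, and hence on $Y_B$.
\end{proof}

The following lemma is the key step. It compares a monotone map with the
quadratic one by deforming one into the other.

\begin{lemma}\label{key}
Let $\mu$ be monotone on a star-shaped set $\Omega\subset Y$, with $\mu(o)=0$.
Choose $r>0$ so that $\overline U=\{\rho\le r\}$ lies in $\Omega$, and write
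$U=\{\rho<r\}$ and $\partial U=\{\rho=r\}$.
\begin{enumerate}
\item If $y\in\Omega$ and $\xi_Y(y)=0$, then $\mu^\xi(y)=0$.
\item If $y\in\overline U$ and $\mu(y)=0$, then $G_\C y$ is closed, the
stabilizer of $y$ in $G_\C$ is $(G_y)_\C$, and
$G_\C y\cap\overline U\cap\mu^{-1}(0)=Gy$.
\item There is an open neighborhood $W$ of $\pi(o)$ such that $\mu$ has no zero
in $\partial U\cap\pi^{-1}(W)$, and $\pi$ induces a homeomorphism
$$\big(\mu^{-1}(0)\cap U\cap\pi^{-1}(W)\big)/G\longrightarrow W.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field $\xi_Y$ vanishes on the segment joining $y$ to the zero section
$G\cdot o$. So $\mu^\xi$ is constant on this segment.

(2) Suppose that $G_\C y$ is not closed. By (B), some nonconstant curve
$\exp(it\xi)y$ converges to a point $y'$. By \eqref{convex} it stays in
$\overline U$ for $t\ge0$, and so $\mu^\xi(y')>\mu^\xi(y)=0$. Since
$\xi_Y(y')=0$, this contradicts (1). Next suppose that $k\exp(i\xi)y$ is a zero
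of $\mu$ in $\overline U$. By convexity, $\exp(it\xi)y\in\overline U$ for
$0\le t\le1$. Since $\mu^\xi$ vanishes at both ends of this curve,
$\xi_Y(y)=0$. This proves the other two claims.

(3) For $0\le t\le1$, parts (1) and (2) apply to $\mu_t=(1-t)\mu_E+t\mu$. The
set
$$\Sigma=\{y\in\partial U\mid\mu_t(y)=0\text{ for some }t\in[0,1]\}$$
is compact. If $y\in\Sigma$ and $\pi(y)=\pi(o)$, then the closed orbits
$G_\C y$ and $G_\C o$ coincide, and so $y\in G\cdot o$ by (2). This is
impossible. Hence, by (C),
$$W=\pi\big(\mu_E^{-1}(0)\cap U\big)\setminus\pi(\Sigma)$$
is an open neighborhood of $\pi(o)$.

Let $O$ be the closed orbit over a point of $W$, and consider the set of $t$
for which $\mu_t$ has a zero in $O\cap U$. It contains $0$. It is closed,
because $O\cap\overline U$ is compact and disjoint from $\Sigma$. To see that
it is open, suppose that $\mu_{t_0}(y)=0$ with $y\in O\cap U$. Let
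$\mathfrak n$ be the space of $G_y$-fixed vectors in $\g_y^\perp$. For small
$\eta\in\mathfrak n$ the point $\exp(i\eta)y$ is fixed by $G_y$. So by
equivariance and (1),
$$\Psi(t,\eta)=\mu_t(\exp(i\eta)y)$$
lies in $\mathfrak n$. The derivative $D$ of $\Psi(t_0,\cdot)$ at $0$ satisfies
$\langle D\eta,\eta\rangle=d\mu_{t_0}^\eta(I\eta_Y)>0$ for $\eta\ne0$, so it is
invertible. The implicit function theorem gives a zero of $\mu_t$ in $O\cap U$
for all $t$ near $t_0$.

Thus $\mu=\mu_1$ has a zero in $U$ over every point of $W$. By (2), $\pi$
induces a continuous injection of the compact space
$(\mu^{-1}(0)\cap\overline U)/G$ into $Y\git G_\C$. This is a homeomorphism
onto its image, and we restrict it to the preimage of $W$.
\end{proof}

\begin{proposition}\label{local}
With the holomorphic functions defined above, $M_0$ is a normal complex space
with rational singularities. Its germ at $[x]$ is that of $V\git S_\C$ at the
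origin, where $S$ and $V$ are as in Lemma~\ref{model}. The strata are complex
submanifolds, and they make $M_0$ a stratified space.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{key} to $\mu\circ\varphi$, with $r$ so small that $\varphi$ is
injective on $\overline U$. We get a homeomorphism $\chi_x$ from an open
neighborhood of $[x]$ in $M_0$ onto $W$.

An invariant holomorphic function near $G\cdot o$ restricts to an $S$-invariant
function on a ball $B$, and this extends to a $G_\C$-invariant function on
$Y_B$. The extension agrees with the given function near $G\cdot o$, since both
are $G$-invariant and are annihilated by the fields $I\xi_Y$. By (A), it is the
pullback of a holomorphic function near $\pi(o)$. Conversely, all such
pullbacks are invariant and holomorphic. So $\chi_x$ identifies the holomorphic
germs at $[x]$ with those of $W$ at $\pi(o)$.

Now let $[x']$ be any point in the domain of $\chi_x$. The invariant
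polynomials on $Y$ define holomorphic germs at $[x']$. By the previous
paragraph applied to $x'$, the map $\chi_x\circ\chi_{x'}^{-1}$ is holomorphic
near $\chi_{x'}([x'])$. A holomorphic homeomorphism between normal spaces is
biholomorphic. So $\chi_x$ identifies the holomorphic germs at $[x']$ as well.
In view of (A), this proves the first two claims.

Finally, let $y\in U$ be a zero of $\mu\circ\varphi$, and let $y_0$ be a zero
of $\mu_E$ in the same closed orbit. By Lemma~\ref{key}(2) and (C), $G_y$ and
$G_{y_0}$ are maximal compact subgroups of conjugate subgroups of $G_\C$. So
they are conjugate in $G_\C$, and therefore in $G$, by the uniqueness of the
polar decomposition. Thus $\chi_x$ preserves orbit types, and the last claim
follows from (D).
\end{proof}

For the rest of the section, assume that $G_\C$ acts holomorphically on $M$. A
point is {\bf semistable} if the closure of its $G_\C$-orbit meets
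$\mu^{-1}(0)$. Let $M^\sst$ be the set of semistable points. Write $p(t)$ for
the integral curve through $p$ of the vector field whose value at $m$ is
$-I\xi_M(m)$, where $\xi=\mu(m)$.

\begin{lemma}\label{flow}
The curve $p(t)$ exists for all $t\ge0$ and lies in $G_\C p$, and $|\mu(p(t))|$
is nonincreasing. If $m$ is an accumulation point of $p(t)$ as $t\to\infty$,
and $\xi=\mu(m)$, then $\xi_M(m)=0$. If $p'\in G_\C p$, then there is a compact
set $C\subset G_\C$ such that $p'(t)\in C\cdot p(t)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Along the curve, $\frac12\frac d{dt}|\mu|^2=-d\mu^\xi(I\xi_M)\le0$, where
$\xi=\mu(p(t))$. We have $p(t)=\gamma_1(t)p$, where $\gamma_1$ is the solution
of
\begin{equation}\label{ode}
\dot\gamma\gamma^{-1}=-i\mu(\gamma p)
\end{equation}
starting at $1$. This has bounded speed for a right invariant metric on $G_\C$,
so it exists for all $t\ge0$. The set of accumulation points is invariant under
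the flow and $|\mu|$ is constant on it, which gives the second claim.

Write $p'(t)=\gamma_2(t)p$, where $\gamma_2$ is another solution of
\eqref{ode}, and let $\gamma_2\gamma_1^{-1}=k\exp(i\zeta)$. In the symmetric
space $G\backslash G_\C$, the geodesic from $G\gamma_1$ to $G\gamma_2$ is
$s\mapsto G\exp(is\zeta)\gamma_1$, and its length is $|\zeta|$. By the first
variation formula and the equivariance of $\mu$,
$$\frac12\frac d{dt}|\zeta|^2
=\mu^\zeta(\gamma_1p)-\mu^\zeta(\exp(i\zeta)\gamma_1p)\le0 .$$
So $\zeta$ stays bounded.
\end{proof}

\begin{proposition}\label{KN}
The set $M^\sst$ is open. For $p\in M^\sst$, the closure of $G_\C p$ meets
$\mu^{-1}(0)$ in a single $G$-orbit $\Pi(p)$, and $\Pi\colon M^\sst\to M_0$ is
an analytic Hilbert quotient. More precisely, over a neighborhood of $[x]$, the
maps $\varphi$ and $\chi_x$ identify $\Pi$ with $\pi\colon\pi^{-1}(W)\to W$.
\end{proposition}

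\begin{proof}
Take $\Omega=Y_B$ in Lemma~\ref{model}, choose $U$ and $W$ as in the last
proposition, and write $\mu$ also for $\mu\circ\varphi$. Since $\Omega$ is a
union of fibers of $\pi$ and $W\subset\pi(U)$, we have
$\pi^{-1}(W)\subset\Omega$.

Let $y\in\pi^{-1}(W)$, let $\Phi$ be the fiber of $\pi$ through $y$, and let
$Gz$ be the orbit of zeros of $\mu$ in $\Phi\cap U$. We claim that $y(t)$
approaches $Gz$ as $t\to\infty$. Choose $\delta>0$ so that $|\mu|\ge\delta$ on
the compact set $\Phi\cap\partial U$. Since $z$ lies in the closure of
$G_\C y$, there is $y_1\in G_\C y\cap U$ with $|\mu(y_1)|<\delta$. The curve
$y_1(t)$ cannot reach $\partial U$, so it stays in $U$. By Lemma~\ref{flow},
$y(t)\in C\cdot y_1(t)$ stays in a compact subset of $\Phi$. If $m$ is an
accumulation point of either curve and $\xi=\mu(m)$, then $\xi_Y(m)=0$, and so
$|\xi|^2=\mu^\xi(m)=0$ by Lemma~\ref{key}(1). Hence $y_1(t)$ accumulates only
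on $Gz$. The accumulation points of $y(t)$ are then zeros of $\mu$ in $G_\C z$,
and they lie in $Gz$ by \eqref{unique}. This proves the claim.

Suppose that $\varphi(y)=\varphi(y')$ with $y,y'\in\pi^{-1}(W)$. Then
$\varphi(y(t))=\varphi(y'(t))$ for all $t$. For large $t$ both curves lie in
$U$, where $\varphi$ is injective. So they coincide, and $y=y'$. Thus $\varphi$
maps $\pi^{-1}(W)$ biholomorphically onto an invariant open set
$M_W\subset M^\sst$.

If $x$ lies in the closure of $G_\C p$, then $p=\varphi(y)$ for some
$y\in\pi^{-1}(W)$, and $\pi(y)=\pi(o)$ by continuity. By the claim, $p(t)$
approaches $Gx$. So $Gx$ is determined by $p$. This also shows that $M^\sst$ is
the union of the open sets $M_W$. Finally, $M_W$ contains every orbit whose
closure meets it, and $\chi_x\circ\Pi\circ\varphi=\pi$ on $\pi^{-1}(W)$. So
$M_W$ is the preimage under $\Pi$ of the domain of $\chi_x$, and the result
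follows from (A).
\end{proof}

When $M$ is compact, define the {\bf weight}
$$w(p,\xi)=\lim_{t\to\infty}\mu^\xi(\exp(it\xi)p).$$
The set of accumulation points of the curve $\exp(it\xi)p$ is invariant under
the flow of $I\xi_M$, and $\mu^\xi$ is constant on it. So for any such point
$p_\infty$,
\begin{equation}\label{limit}
\xi_M(p_\infty)=0\qquad\text{and}\qquad w(p,\xi)=\mu^\xi(p_\infty).
\end{equation}

\begin{proposition}\label{HM}
Let $M$ be compact. For every $p\in M$,
$$\inf_{\gamma\in G_\C}|\mu(\gamma p)|
=\max\Big\{0,\ \sup_{|u|=1}\big(-w(p,u)\big)\Big\}.$$
Hence $p$ is semistable exactly if $w(p,\xi)\ge0$ for all $\xi\in\g$. If
$w(p,\xi)>0$ for all $\xi\neq0$, then $G_\C p$ itself meets $\mu^{-1}(0)$.
\end{proposition}

\begin{proof}
Fix $\gamma\in G_\C$ and a unit vector $u$. For large $t$, write
$\exp(itu)=k_t\exp(i\zeta_t)\gamma$, and let $u_t=\Ad(k_t)\zeta_t/|\zeta_t|$.
By monotonicity and equivariance,
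$$-|\mu(\gamma p)|\le\langle\mu(\gamma p),\zeta_t/|\zeta_t|\rangle
\le\langle\mu(\exp(itu)p),u_t\rangle .$$
The angle between $u_t$ and $u$ is the angle at $G\exp(itu)$ of the geodesic
triangle whose other vertices are $G$ and $G\gamma$. Since $G\backslash G_\C$
is complete, simply connected and nonpositively curved, this angle tends to
$0$. As $\mu$ is bounded, we get $-|\mu(\gamma p)|\le w(p,u)$.

Conversely, suppose that the infimum is $b>0$. For $\epsilon>0$, the bounded
map $\xi\mapsto-\epsilon^{-1}\mu(\exp(i\xi)p)$ of $\g$ has a fixed point
$\xi_\epsilon$, by Brouwer's theorem. Then $|\xi_\epsilon|\ge b/\epsilon$. Let
$u_\epsilon=\xi_\epsilon/|\xi_\epsilon|$. For $t\le|\xi_\epsilon|$ we have
$$\mu^{u_\epsilon}(\exp(itu_\epsilon)p)
\le\mu^{u_\epsilon}(\exp(i\xi_\epsilon)p)=-\epsilon|\xi_\epsilon|\le-b .$$
So any limit point $u$ of $u_\epsilon$ as $\epsilon\to0$ satisfies
$w(p,u)\le-b$. This proves the formula.

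If all the weights are positive, then by monotonicity and the compactness of
the unit sphere there is $R>0$ such that
$\langle\mu(\exp(i\xi)p),\xi\rangle>0$ whenever $|\xi|=R$. By Brouwer's theorem
again, $\mu(\exp(i\xi)p)=0$ for some $\xi$.
\end{proof}

\section{Generalized K\"ahler quotients}

We return to a twisted generalized K\"ahler manifold $M$ with a weakly
nondegenerate generalized moment map $\mu$. By Lemma~\ref{identity} and
Proposition~\ref{local}, $I_+$ and $I_-$ define two complex spaces $M_0^+$ and
$M_0^-$ with the same underlying stratified space. We have to compare them with
the structures of Lin and Tolman. The first half of the next lemma is
Goldberg's result \cite{Go10}, whose proof follows \cite{SL91}.

\begin{lemma}\label{strata}
Each stratum of $M_0$ inherits a twisted generalized K\"ahler structure. Its
two complex structures are those which it has as a submanifold of $M_0^+$ and
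of $M_0^-$.
\end{lemma}

\begin{proof}
Let $x\in\mu^{-1}(0)$ have stabilizer $S$, and let $N$ be the component through
$x$ of the set of points with stabilizer $S$. It is open in the fixed point set
of $S$, so it is a complex submanifold for both $I_+$ and $I_-$. The equations
\eqref{torsion} restrict to $N$, which is therefore generalized K\"ahler. For
$\xi\in\fs$, the function $\mu^\xi$ is constant on $N$, and so vanishes there.
Hence $\mu|_N$ takes values in $(\fs^\perp)^S$. This is the Lie algebra of the
group
$$L=\{k\in G\mid kSk^{-1}=S,\ kN=N\}/S,$$
which acts freely on $N$. For $\xi\in(\fs^\perp)^S$, all the vectors in
\eqref{grad} are $S$-invariant along $N$, and so are tangent to $N$. Thus
$\mu|_N$ is a generalized moment map for $L$. The stratum through $[x]$ is a
component of $(N\cap\mu^{-1}(0))/L$, which is generalized K\"ahler by the free
case \cite{LT06,LT05}. (If $L$ is disconnected, reduce by its identity
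component and then divide by a free action of a finite group.)

In that construction, the reduced bundle $\widetilde C_\pm$ with its complex
structure is identified with the part of $C_\pm$ which is perpendicular to all
the $\xi_N+\alpha^\xi$ and $d\mu^\xi$. For $v\in TN$, the vector $v\pm gv$ lies
in this part exactly if $d\mu^\xi(v)=0$ and
$g(v,\xi_N\pm g^{-1}\alpha^\xi)=0$ for all $\xi$. By \eqref{grad}, this says
that $v$ lies in
$$\tau_\pm=TN\cap\ker d\mu\cap I_\pm\ker d\mu .$$
So the projection identifies $(\tau_\pm,I_\pm)$ with the tangent space of the
stratum and its reduced complex structure. Therefore invariant
$I_\pm$-holomorphic functions descend to holomorphic functions on the stratum.
The inclusion of the stratum in $M_0^\pm$ is then a holomorphic homeomorphism
onto a complex submanifold, and hence a biholomorphism.
\end{proof}

For $a\in\g^*$, give the coadjoint orbit $\cO_{-a}$ the invariant K\"ahler
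structure whose moment map is the inclusion. Then $\mu_a(x,b)=\mu(x)+b$ is a
generalized moment map on $M\times\cO_{-a}$, and it is weakly nondegenerate if
$\mu$ is. Its quotient at $0$ is $M_a=\mu^{-1}(\cO_a)/G$. We use this
identification to define $M_a^\pm$, and arrive at the main theorem.

\begin{theorem}\label{main}
Let a compact connected Lie group $G$ act on a twisted generalized K\"ahler
manifold $M$ with generalized moment map $\mu$, and let $a\in\g^*$ be
arbitrary. Assume that $M$ is compact or, more generally, that $\mu$ is weakly
nondegenerate.
\begin{enumerate}
\item $M_a^+$ and $M_a^-$ are normal complex spaces with rational
singularities. Near $[x]$, the space $M_a^\pm$ is isomorphic to
$V_\pm\git(G_x)_\C$ for a complex representation $V_\pm$ of $G_x$.
\item The orbit types make $M_a$ a stratified space. Every stratum is a twisted
generalized K\"ahler manifold, whose complex structures are induced from
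$M_a^+$ and $M_a^-$.
\item Suppose that the action extends to an $I_\pm$-holomorphic action of
$G_\C$, as it does if $M$ is compact. Then the corresponding semistable set in
$M\times\cO_{-a}$ is open, and $M_a^\pm$ is its analytic Hilbert quotient.
\item If $M$ is compact, a point of $M\times\cO_{-a}$ is semistable for $I_\pm$
exactly if all its weights for $I_\pm$ are nonnegative.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{identity} and~\ref{automatic}, $\mu_a$ is monotone for both
complex structures. Parts (1) and (2) follow from Proposition~\ref{local} and
Lemma~\ref{strata}, part (3) from Proposition~\ref{KN}, and part (4) from
Proposition~\ref{HM}.
\end{proof}

In (1) and (2) we may replace $M$ by any invariant neighborhood of
$\mu^{-1}(\cO_a)$. If $G$ acts freely on $\mu^{-1}(\cO_a)$, then the hypothesis
holds on such a neighborhood, there is only one orbit type, and (2) gives back
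the quotient of Lin and Tolman.

\begin{example}\label{ex3}\
\begin{itemize}
\item[a)] In \cite[\S5]{LT06}, bi-Hermitian structures on toric varieties and
Grassmannians are obtained by reducing deformed structures on open subsets of
$\C^n$. There $\J_1$ has type $0$. By Lemma~\ref{automatic}, parts (1) and (2)
apply to these structures at all levels, including the critical ones.
\item[b)] One of these constructions gives a structure on $\CP^6$ for which
$\J_1$ is induced by the Fubini--Study form, and whose deformation involves
only $z_0,z_1,z_2$. So the circle action with weights $(0,0,0,1,1,-1,-1)$ is
Hamiltonian. Normalize $\mu$ to vanish on the fixed $\CP^2$. Since the
symplectic form tames $I_+$ and $I_-$, the normal weights along $\CP^2$ are
$(1,1,-1,-1)$ for both. Thus $M_0^+$ and $M_0^-$ are compact fivefolds which,
along a surface, are locally the product of $\C^2$ with the cone
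$\{t_1t_2=t_3t_4\}\subset\C^4$. In particular, they are not orbifolds.
\end{itemize}
\end{example}

\section{Finding K\"ahler metrics}

The complex manifolds underlying a compact generalized K\"ahler manifold need
not admit K\"ahler metrics; the Hopf surface is an example \cite{Gu14}. We now
show that, for a Hamiltonian action, this can be decided on any one quotient.
In one direction, we use the Hilbert--Mumford criterion to replace $\mu$ by a
K\"ahler moment map. In the other, we join the quotient to $M$ by a family of
quotients of a larger manifold. The comparison of neighboring quotients goes
back to Guillemin and Sternberg \cite{GS89}, and our use of sheaves of
covariants is close to that of Greb \cite{Gr10}.

\subsection{Review}

An irreducible compact complex space is in Fujiki's {\bf class $\cC$} if it is
bimeromorphic to a compact K\"ahler manifold, and is {\bf Moishezon} if it is
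bimeromorphic to a projective one. For a coherent sheaf $\cF$ on $Z$, let
$\PP(\cF)\to Z$ be the space of one-dimensional quotients of the fibers of
$\cF$. We need the following known results.

\begin{itemize}
\item[(E)] Irreducible compact K\"ahler spaces are in class $\cC$. If $Z$ is in
class $\cC$, then so are its irreducible closed subspaces, its holomorphic
images, the irreducible compact spaces with a generically finite map to $Z$,
and the irreducible closed subspaces of $\PP(\cF)$. The Moishezon spaces are
closed under the same four operations \cite{Fu78,Va89,Ue75}.
\item[(F)] A manifold in class $\cC$ with a pluriclosed Hermitian metric is
K\"ahler (Chiose \cite{Ch14}). A K\"ahler Moishezon manifold is projective
(Moishezon's theorem).
\item[(G)] If $\omega$ is a positive pluriclosed $(1,1)$-form on a compact
K\"ahler manifold, then $\omega+(d\beta)^{1,1}$ is a K\"ahler form for some
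real one-form $\beta$. This comes from \cite{DP04,LZ09}; see
\cite[Lemma 2.1]{St26}.
\item[(H)] A K\"ahler quotient of a compact K\"ahler manifold, singular or not,
is a K\"ahler space \cite{HHL94,Va89}. It is projective if the manifold is
projective \cite{HM01}.
\item[(I)] Let $\Pi\colon X\to Z$ be an analytic Hilbert quotient. Then so is
its product with the identity map of any complex space, and $\Pi$ takes closed
invariant analytic sets to closed analytic sets \cite{Sn82,HMP98}. For a finite
dimensional $G_\C$-module $R$, the equivariant holomorphic maps
$\Pi^{-1}(\cdot)\to R$ form a coherent sheaf on $Z$ \cite{Ro86}.
\end{itemize}

\subsection{The criterion}

\begin{lemma}\label{down}
Let $\mu$ be monotone on a compact connected complex manifold $(M,I)$. Suppose
that $d\mu^\xi(I\xi_M)=\omega(\xi_M,I\xi_M)$ for all $\xi$, where $\omega$ is
an invariant positive pluriclosed $(1,1)$-form. If $(M,I)$ admits a K\"ahler
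metric, then it has an invariant K\"ahler form with a moment map $\mu'$ such
that $\mu_a$ and $\mu'_a$ have the same semistable points for every $a$.
\end{lemma}

\begin{proof}
Averaging the one-form in (G), we get an invariant $\beta$ such that
$\omega'=\omega+(d\beta)^{1,1}$ is K\"ahler. Each $\xi_M$ vanishes at the
maximum of $\mu^\xi$. So by Frankel's theorem \cite{Fr59}, $\omega'$ has a
moment map $\mu'$, which is equivariant if we give it mean zero. Consider
$$\delta^\xi=\mu^\xi-\beta(\xi_M)-\mu'^\xi .$$
We have $d(\beta(\xi_M))=-\iota_{\xi_M}d\beta$, and only the $(1,1)$ part of a
two-form contributes to its value on $(v,Iv)$. Hence
$$d\delta^\xi(I\xi_M)=(\omega+d\beta-\omega')(\xi_M,I\xi_M)=0 .$$
By \eqref{limit}, every value of $\delta^\xi$ is therefore attained on the zero
set of $\xi_M$. This set has finitely many components, and $\delta^\xi$ is
constant on each. Since $M$ is connected, $\delta$ is a constant, and it is
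$G$-invariant. After adding it to $\mu'$, we have $\mu'^\xi=\mu^\xi$ on the
zeros of $\xi_M$. By \eqref{limit}, $\mu_a$ and $\mu_a'$ have the same weights,
and Proposition~\ref{HM} completes the proof.
\end{proof}

\begin{lemma}\label{up}
Let $\mu$ be monotone on a compact connected complex manifold $M$. If some
connected component $Z$ of $M_0$ is in class $\cC$, then so is $M$. If $Z$ is
Moishezon, then so is $M$.
\end{lemma}

\begin{proof}
We only use the operations in (E), so it is enough to treat class $\cC$. Note
that connected normal spaces are irreducible.

Fix $x\in\mu^{-1}(0)$ over $Z$. Proposition~\ref{KN} gives a neighborhood $W$
of $[x]$ and an equivariant holomorphic embedding $\psi$ of $M_W=\Pi^{-1}(W)$
in a unitary representation $E$. After adding summands to $E$, we may assume
that $G_\C$ is a closed subgroup of $SL(E)$. Let $G_\C$ act on
$$P=\PP(\End(E)\oplus\C)\qquad\text{by}\qquad
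\gamma[T:c]=[T\gamma^{-1}:c],$$
with the moment map $\nu$ of Example~\ref{ex1}. The point $q=[\mathrm{id}:1]$
has trivial stabilizer. For a unit vector $u\in\g$, the weight $w(q,u)$ is the
largest eigenvalue of the nonzero traceless Hermitian operator $-iu$ on $E$. So
$w(q,u)\ge\kappa$ for some constant $\kappa>0$.

For $s>0$, consider the monotone map $\mu+s\nu$ on $M\times P$. Let $N_s$ be
its semistable set and $\Pi_s$ its quotient map. Its weights at $(p,q)$ are
$w(p,u)+s\,w(q,u)$. If they are all positive, then by Proposition~\ref{HM} the
free orbit of $(p,q)$ meets the zero level. By Proposition~\ref{KN}, $\Pi_s$ is
then a principal $G_\C$-bundle over a neighborhood of $\Pi_s(p,q)$. Since
$w(x,u)\ge\mu^u(x)=0$, this applies to $p=x$ for all $s>0$. Let $X_s$ be the
component of the quotient which contains $x_s=\Pi_s(x,q)$.

\smallskip
{\em Step 1: $X_s$ is in class $\cC$ for small $s$.} On the zero set of
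$\mu+s\nu$ we have $|\mu|\le s\max|\nu|$. So for small $s$ this zero set lies
in the invariant open set $M^\sst\times P$, and hence so does $N_s$. The map
$(p,[T:c])\mapsto\Pi(p)$ descends to the quotient, and it takes
$N=\Pi_s^{-1}(X_s)$ into $Z$.

Let $h_1,\dots,h_l$ be homogeneous generators of the invariant polynomials on
$\End(E)$, and choose $d\ge1$ at least as large as their degrees. For
$A\subset Z$ open, let $\cF(A)$ be the space of invariant holomorphic functions
$f(p,T,c)$ on $\Pi^{-1}(A)\times(\End(E)\oplus\C)$ which are homogeneous of
degree $d$ in $(T,c)$. By (I), $\cF$ is coherent. Evaluation at $(p,T,c)$ is a
linear functional on the fiber of $\cF$ at $\Pi(p)$. Let
$$\Gamma\subset N\times\PP(\cF)$$
be the set of pairs $((p,[T:c]),[\lambda])$ such that $[\lambda]$ lies over
$\Pi(p)$ and this functional is a multiple, possibly zero, of $\lambda$. In
terms of local generators of $\cF$, the last condition is the vanishing of
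$2\times2$ minors. So $\Gamma$ is a closed invariant analytic set. By (I), its
image $\Gamma'$ in $X_s\times\PP(\cF)$ is a compact analytic set.

Choose a connected neighborhood $D$ of $x_s$ over which $\Pi_s$ is a principal
bundle, so small that $\Pi_s^{-1}(D)$ consists of points $(p,[T:1])$ with
$p\in M_W$ and $T$ invertible. The space $\cF(W)$ contains the functions
$$c^d,\qquad c^{\,d-\deg h_j}\,h_j(T),\qquad
c^{\,d-1}\,\ell(T\psi(p))\quad(\ell\in E^*).$$
Because of the first, evaluation does not vanish on $\Pi_s^{-1}(D)$. So over
$D$ the set $\Gamma'$ is the graph of a holomorphic map $D\to\PP(\cF)$. This
map is injective. Indeed, the orbit of an invertible $T$ is closed in
$\End(E)$, so it is determined by the numbers $h_j(T)$. Once $T$ is fixed in
its orbit, the vector $T\psi(p)$ determines $p$.

Let $\Gamma''$ be the irreducible component of $\Gamma'$ which contains this
graph. It maps onto $X_s$. Its projection to $\PP(\cF)$ is injective on a
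nonempty open set, so it is generically finite onto its image. By (E),
$\Gamma''$ is in class $\cC$, and so is $X_s$.

\smallskip
{\em Step 2: $X_s$ is in class $\cC$ for all $s>0$.} Fix $s$. For $s'$ close to
$s$, the zero set of $\mu+s'\nu$ lies in $N_s$, by compactness. Hence
$N_{s'}\subset N_s$, and the inclusion induces a holomorphic map
$X_{s'}\to X_s$. This is a local biholomorphism at $x_{s'}$, since both spaces
are locally identified with a transversal to the orbit of $(x,q)$. As they are
compact and irreducible, the map is surjective and generically finite. By (E),
$X_{s'}$ is in class $\cC$ exactly if $X_s$ is. The claim now follows from
Step~1 and the connectedness of $(0,\infty)$.

\smallskip
{\em Step 3.} Take $s>\kappa^{-1}\max|\mu|$. Then the weights at $(p,q)$ are
positive for every $p\in M$. So $p\mapsto\Pi_s(p,q)$ is a holomorphic map
$M\to X_s$. It is injective, because the fiber of $\Pi_s$ through $(p,q)$ is a
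single orbit and $q$ has trivial stabilizer. By Step~2 and (E), $M$ is in class
$\cC$.
\end{proof}

\begin{theorem}\label{kahler}
Let a compact connected Lie group $G$ act on a compact connected twisted
generalized K\"ahler manifold $M$ with generalized moment map $\mu$. Let $I$ be
either $I_+$ or $I_-$, and give each $M_a$ the corresponding complex structure.
The following are equivalent.
\begin{enumerate}
\item $(M,I)$ admits a K\"ahler metric.
\item $(M,I)$ has an invariant K\"ahler form, with a moment map $\mu'$, such
that $\mu'(M)=\mu(M)$ and every $M_a$ is biholomorphic to the K\"ahler quotient
$\mu'^{-1}(\cO_a)/G$.
\item For some $a\in\mu(M)$, some component of $M_a$ is in class $\cC$.
\end{enumerate}
Moreover, $(M,I)$ is projective exactly if some component of some nonempty
$M_a$ is Moishezon, and in that case every $M_a$ is projective.

The same conclusions hold if, instead, $I$ is any invariant complex structure
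on a compact connected manifold $M$, and $\mu$ is a moment map for an invariant
symplectic form $F$ which tames $I$.
\end{theorem}

\begin{proof}
Let $\omega$ be $\omega_\pm$ in the first setting, and $F^{1,1}$ in the second.
In both cases $\omega$ is invariant, positive and pluriclosed, $\mu$ is
monotone, and $d\mu^\xi(I\xi_M)=\omega(\xi_M,I\xi_M)$.

Assume (1). By Lemma~\ref{down} and Proposition~\ref{KN}, $M_a$ and
$\mu'^{-1}(\cO_a)/G$ are analytic Hilbert quotients of the same open subset of
$M\times\cO_{-a}$. So they are biholomorphic, and in particular they are empty
for the same $a$. This proves (2). By (H) and (E), (2) implies (3). Assume (3).
By Lemma~\ref{up}, $M\times\cO_{-a}$ is in class $\cC$, and hence so is $M$.
Since $\omega$ is pluriclosed, (F) gives (1).

If the component in (3) is Moishezon, then $M$ is Moishezon by Lemma~\ref{up}.
As it is also K\"ahler, it is projective. Conversely, if $M$ is projective,
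then so is every $M_a$, by (2) and (H).
\end{proof}

\subsection{Examples}

Theorem~\ref{kahler} is most useful at critical levels, where the quotient can
be very small. Suppose that $G$ is a circle, and let $a$ be the minimum of
$\mu$. By monotonicity, $\mu^{-1}(a)$ is a union of components of the fixed
point set, and so is a complex submanifold. The map $\mu^{-1}(a)\to M_a$ is a
holomorphic homeomorphism onto a normal space, and hence a biholomorphism. So
{\em $(M,I)$ is K\"ahler, or projective, exactly if a component of the minimum
of $\mu$ is.}

\begin{example}[{\bf Isolated fixed points}]
Let a circle act in a Hamiltonian way on a compact connected twisted
generalized K\"ahler manifold. If a component of the minimum of $\mu$ is a
point or a real surface, then $(M,I_+)$ and $(M,I_-)$ are both projective. For
instance, in Example~\ref{ex3}(b) the minimum is a two-sphere, and so the two
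singular fivefolds there are projective.

Passing to a generic circle, we see that $(M,I_\pm)$ is projective whenever
there is a Hamiltonian torus action with isolated fixed points. Tolman
\cite{To98} constructed a compact symplectic six-manifold with a Hamiltonian
action of $T^2$ which has isolated fixed points and preserves no K\"ahler
structure. We conclude that this action is not Hamiltonian for any invariant
generalized K\"ahler structure, twisted or not.
\end{example}

\begin{example}[{\bf Multiplicity free actions}]
For a general group $G$, suppose that some $M_a$ is a single point. Then
$(M,I_+)$ and $(M,I_-)$ are projective, and $\mu(M)$ is the moment image of an
invariant K\"ahler form on each of them.
\end{example}

\begin{example}[{\bf The Streets--Tian conjecture}]
This conjecture \cite{ST10} predicts that a compact complex manifold $(M,I)$
with a taming symplectic form $F$ is K\"ahler. It is known in complex dimension
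at most two \cite{LZ09,ST10}. Let $M$ be connected of complex dimension $n$,
and suppose that a torus of dimension at least $n-2$ acts effectively and
holomorphically, and is Hamiltonian for $F$. For a generic circle, a component
of the minimum is fixed by the whole torus. The torus acts faithfully on its
normal spaces, so this component has complex dimension at most two. Since $F$
restricts to a taming form on it, it is K\"ahler. Hence $(M,I)$ is K\"ahler.

In particular, the conjecture holds for threefolds with a nontrivial
holomorphic Hamiltonian circle action.
\end{example}

\end{document}
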